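# Response theory for locally gapped systems from short switching protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henheik and Wessel proved that a local dynamical gap suffices for response theory to all orders, including Kubo's formula, in quantum spin systems. We give a short proof of their theorem that does not construct non-equilibrium almost-stationary states.

The proof rests on one observation: local expectation values hardly depend on how a slow switching protocol begins. The protocol can therefore be shortened, piece by piece, until its duration is at most a power of $|\log\varepsilon|$, where $\varepsilon$ is the strength of the perturbation. At that point the ordinary Dyson expansion applies. The only external input is the standard Lieb–Robinson bound.

## 1 Introduction

Response coefficients are traditionally computed by switching on a weak perturbation $\varepsilon V$ and expanding the evolution in its Dyson series [15]. For an extended system this calculation is not a proof. The switching takes a time $1/\eta$, which may far exceed $1/\varepsilon$, and the direct estimate loses further powers of this time at each order. One may thus ask:

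> Can a slow switching be replaced by one so short that the Dyson expansion becomes legitimate?

We show that it can, assuming only the local gap condition of Henheik and Wessel. This gives a simpler proof of their main result [12, Theorem 3.1].

### 1.1 Earlier approaches to many-body response theory

Bachmann, De Roeck and Fraas [2] justified linear response for gapped spin systems uniformly in the volume, and Monaco and Teufel [17] treated fermions. Teufel [19] allowed the perturbation to close the gap by constructing *non-equilibrium almost-stationary states* (NEASSs). The gap assumption was then relaxed to a gap in the bulk [11] and to a local gap [12]. The theorem of [12] is in turn an input to the low-temperature result [10].

These works, like the recent adiabatic theorem [3], dress the initial state with a unitary $e^{iS}$ whose generator is found recursively. To close the recursion, one shows that sums of local terms remain such sums under commutators, under unitary conjugation and under the quasi-local inverse of the Liouvillian [4, 9]. In [12], localization near the perturbation must also be tracked through each operation.

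Closer in spirit to our approach is the work of Greenblatt, Lange, Marcelli and Porta [8]. They also change the switching function, control the change by Lieb–Robinson bounds, and then use the Dyson series. Their argument relies on a Wick rotation and on decay of Euclidean correlations, verified for weakly interacting fermions. We use neither.

### 1.2 Discussion of the proof

Let $\rho_0$ be the initial state and $\tau_s$ the unperturbed evolution. Consider two slow protocols that differ only during a short initial time window. By Duhamel's formula, their difference is governed by expectations $\operatorname{tr}(\rho_0[G,O])$. Here $O$ is the observable evolved over the whole long protocol, but $G$ involves only the evolution *inside the window*.

Because the window is short, each local term of $G$ has a Dyson expansion in operator norm. If all times are measured relative to the latest one, each Dyson term becomes a superposition of averages
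$$\int\psi(s)\,\tau_s(A)\,ds,\qquad A\text{ local},\quad\psi\text{ slowly varying}.$$
By the local gap, such averages almost commute with $\rho_0$. So the beginning of a slow protocol can be removed, and we repeat this until only one window is left. The long time enters only through the number of windows and the size of the support of $O$. This costs a fixed power of $1/\eta$, whatever the order of the expansion.

The argument needs no dressing transformation and none of the three closure properties above. It proves the response theorem, but does not construct the NEASS, which is of independent interest.

Several ingredients are classical:

- A change of the time cutoff in the past acts by a unitary that depends only on that part of the protocol. This is Bogoliubov's causal factorization, used for adiabatic limits in perturbative field theory [5, 7].
- Integration by parts against an inverse of the Liouvillian underlies the usual adiabatic theorem [1, 14].
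- Our cutoff functions are of Ehrenpreis type [13, Chapter 1].
- We compare Taylor polynomials across scales as in Campanato's work [6].

### 1.3 Structure of the paper

Section 2 fixes the setting. Section 3 states the theorem and deduces it from two propositions, which are proved in Section 4. Appendix A contains the standard estimates on the dynamics.

## 2 Mathematical framework

### 2.1 Lattice and observables

Let $\Lambda$ be a finite graph with graph distance $\operatorname{dist}$, where $\operatorname{dist}(X,\emptyset)=\infty$. We assume that every ball of radius $r$ has at most $1+C_{\rm vol}r^d$ sites. Each site carries a finite-dimensional Hilbert space, and $\mathcal A_X$ is the algebra of operators supported in $X\subset\Lambda$. Put
$$X_r=\{x:\operatorname{dist}(x,X)\le r\},\qquad\langle X\rangle=\max\{1,\operatorname{diam}X\}.$$
We will freely use $|X|\le C\langle X\rangle^d$, $|X_r|\le C|X|(1+r)^d$ and $\langle X_r\rangle\le\langle X\rangle+2r$.

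### 2.2 Interactions and dynamics

A *sum of local terms* (SLT operator) is an operator $G=\sum_{Z\subset\Lambda}\Phi_G(Z)$ with self-adjoint $\Phi_G(Z)\in\mathcal A_Z$. Its restriction to $X$ is $G_X=\sum_{Z\subset X}\Phi_G(Z)$. For $b>0$, $p\in(0,1]$ and $\Omega\subset\Lambda$, let
$$\|\Phi\|_{b,p;\Omega}=\sup_{z\in\Lambda}\sum_{Z\ni z}\|\Phi(Z)\|\,e^{b(\operatorname{diam}Z)^p+b\operatorname{dist}(z,\Omega)^p}.$$
We write $\|\Phi\|_{b,p}=\|\Phi\|_{b,p;\Lambda}$, which is at most $\|\Phi\|_{b,p;\Omega}$.

For a Hamiltonian $H(s)$ with propagator $U(t,s)$, set $\alpha_{s,t}(A)=U(t,s)^*AU(t,s)$. Then $\alpha_{a,s}\alpha_{s,t}=\alpha_{a,t}$. The evolution generated by the unperturbed Hamiltonian $H_0$ is $\tau_s(A)=e^{isH_0}Ae^{-isH_0}$. A superscript $X$, as in $\alpha^X$ or $\tau^X$, means that the Hamiltonian is restricted to $X$. Such evolutions map $\mathcal A_X$ to itself.

### 2.3 The quasi-local inverse of the Liouvillian

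As in [12], let $w=w_g$ be the weight function of [4, Lemma 2.3] with gap parameter $g>0$. We only use that $w\ge0$, that $\int w=1$, and that $w(u)\le C_\beta e^{-|u|^\beta}$ for every $\beta<1$. Define
$$\mathcal I(A)=\int_{\mathbb R}du\,w(u)\int_0^uds\,\tau_s(A),\qquad\mathcal J(A)=\int_{\mathbb R}du\,w(u)\,\tau_u(A).$$
These maps commute with each other and with $\tau_s$, and differentiation gives
$$\tau_s(A)=\tau_s\mathcal J(A)-\frac{d}{ds}\tau_s\mathcal I(A).\tag{2.1}$$
In particular, the operator $-i[H_0,\mathcal I(A)]-A$ that appears in the gap condition of [12] equals $-\mathcal J(A)$.

## 3 Main result

### 3.1 Response theory

Let $\rho_0$ be a density matrix with $[H_0,\rho_0]=0$, and write $\omega(A)=\operatorname{tr}(\rho_0A)$. Thus $\omega\circ\tau_s=\omega$.

**Assumption (LDG): local dynamical gap in $\Lambda^{\rm gap}$ [12].** For all $X,W\subset\Lambda$, $A\in\mathcal A_X$ and $O\in\mathcal A_W$,
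$$|\omega([\mathcal J(A),O])|\le C_{\rm gap}\|A\|\|O\|\,(\langle X\rangle+\langle W\rangle)^\ell\,e^{-b(\operatorname{dist}(X,\Lambda\setminus\Lambda^{\rm gap})+\operatorname{dist}(W,\Lambda\setminus\Lambda^{\rm gap}))^p}.$$

A *switching function* is a smooth $f:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. Let $\rho(t)$ solve
$$i\eta\,\dot\rho(t)=[H_0+\varepsilon f(t)V,\rho(t)],\qquad\rho(t)=\rho_0\ \text{ for }t\le-1.$$
The response of an observable $B$ is $\Sigma_B^{\varepsilon,\eta,f}(t)=\operatorname{tr}(\rho(t)B)-\omega(B)$.

**Theorem 3.1 (Response theory to all orders [12]).** *Fix $n,m,d\in\mathbb N$, $\ell\in\mathbb N_0$, $0<q<p\le1$ and positive numbers $b,g,C_{\rm vol},C_{\rm int},C_{\rm gap},C_{\rm switch}$. Put*
$$\nu=(2d+\ell)/p,\qquad N=\lceil m(n+1+\nu)\rceil.$$
*There is a constant $C$, depending only on these parameters, with the following property.*

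*Suppose that $\|\Phi_{H_0}\|_{b,p}\le C_{\rm int}$, that $\|\Phi_V\|_{b,p;\Lambda^{\rm pert}}\le C_{\rm int}$ for some $\Lambda^{\rm pert}\subset\Lambda$, and that (LDG) holds. Let $D=\operatorname{dist}(\Lambda^{\rm pert},\Lambda\setminus\Lambda^{\rm gap})$ and $B\in\mathcal A_Y$. Then there are coefficients $\sigma_{B,j}$, $j\in\mathbb N$, such that*
$$\Big|\Sigma_B^{\varepsilon,\eta,f}(t)-\sum_{j=1}^n\varepsilon^j\sigma_{B,j}\Big|\le C\|B\|\langle Y\rangle^{(n+2)d+\ell}(1+t)^{\nu+1}\Big(\varepsilon^{n+1}+\varepsilon^{-m(\nu+1)}e^{-D^q}\Big)\tag{3.1}$$
*for all $\varepsilon\in(0,1]$, $\eta\in[\varepsilon^m,\varepsilon^{1/m}]$, $t\ge0$ and all switching functions with $\|f\|_{C^N}\le C_{\rm switch}$. The coefficients are independent of $\varepsilon,\eta,f,t$ and of $n,m,q$. The first one obeys Kubo's formula*
$$\sigma_{B,1}=-i\,\omega([\mathcal I(V),B]).\tag{3.2}$$

**Remark 3.2 (Comparison with [12]).** The bound in [12, Theorem 3.1] has the larger exponent $(n+3)d+\ell$, and its last factor is $\varepsilon^{n+1}+\varepsilon^{n-N}e^{-D^q}$. It follows from (3.1) because $N\ge n+m(\nu+1)$.

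That paper writes $\operatorname{diam}Y$ where we write $\langle Y\rangle$. The two differ only for a single site. There the diameter has to be read as $1$, since otherwise the error bound would vanish. In (LDG), our convention only weakens the hypothesis.

### 3.2 Short protocols and proof of Theorem 3.1

From now on $C$ denotes constants that depend only on the parameters of the theorem. We fix $\beta=(1+q/p)/2$, so that $q/p<\beta<1$, and abbreviate $\mathcal B=\|B\|\langle Y\rangle^{(n+2)d+\ell}$.

**Protocols.** A *protocol* is a bounded smooth function $h:\mathbb R\to\mathbb R$ that vanishes on $(-\infty,a]$ for some $a\le0$. Let $\alpha$ be the evolution generated by $H_0+\varepsilon h(s)V$, and put
$$E(h)=\omega(\alpha_{a,0}(B)).$$
This does not depend on the choice of $a$, since $\omega$ is $\tau$-invariant. Rescaling time and shifting the observation time to $0$ gives
$$\Sigma_B^{\varepsilon,\eta,f}(t)=E(\phi)-\omega(B),\qquad\phi(s)=f(t+\eta s).$$

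**Scales.** An integer $M\ge3$ determines a time and a length,
$$T=M\log M,\qquad R=(M\log^2M)^{1/p}.$$
Let $M_*$ be the largest $M$ with $4R\le D$. We set $M_*=3$ if there is no such $M$, and $M_*=\infty$ if $D=\infty$. We always assume $3\le M\le M_*$, and we write
$$x\lesssim y\quad\text{for}\quad x\le CM^Cy.$$
In particular $T\lesssim1$ and $R\lesssim1$.

**The short protocol.** Fix a smooth probability density $\zeta$ supported in $[-1,0]$. Let $\kappa$ be the $M$-fold convolution of $\zeta(\cdot/\log M)/\log M$ with itself. It is a probability density supported in $[-T,0]$. The protocol
$$\chi_M=\kappa*\mathbf 1_{[0,\infty)}$$
equals $0$ on $(-\infty,-T]$ and $1$ on $[0,\infty)$.

The first proposition replaces $\phi$ by $\chi_M$, and the second expands $E(\chi_M)$.

**Proposition 3.3 (Reduction to a short protocol).** *In the setting of Theorem 3.1,*
$$|E(\phi)-E(\chi_M)|\lesssim\mathcal B\,(1+t)^{\nu+1}\big(\varepsilon^{n+2}+\varepsilon^{-m(\nu+1)}e^{-M}\big).$$

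**Proposition 3.4 (Expansion for the short protocol).** *There are coefficients $\sigma_{B,j}$, independent of $M,\varepsilon,n,m,q$ and satisfying (3.2), such that for all $\varepsilon\in(0,1]$,*
$$\Big|E(\chi_M)-\omega(B)-\sum_{j=1}^n\varepsilon^j\sigma_{B,j}\Big|\le C\mathcal B\big(\varepsilon^{n+1}+M^C\varepsilon^{n+2}+e^{-M^\beta}\big).$$

*Proof of Theorem 3.1.* Choose $M=\min\{M_*,\,3+\lceil|\log\varepsilon|^{2/\beta}\rceil\}$, so that $M^C\varepsilon$ is bounded by a constant. By the two propositions, the left side of (3.1) is at most
$$C\mathcal B\,(1+t)^{\nu+1}\big(\varepsilon^{n+1}+\varepsilon^{-m(\nu+1)}e^{-M^\beta}\big).$$
If $M<M_*$, then $e^{-M^\beta}\le e^{-\log^2\varepsilon}\le C\varepsilon^{n+1+m(\nu+1)}$. If $M=M_*$, then $D<4\big((M+1)\log^2(M+1)\big)^{1/p}$. Since $q/p<\beta$, this gives $e^{-M^\beta}\le Ce^{-D^q}$. In both cases (3.1) follows. ∎

## 4 Changing the protocol: Proofs of Propositions 3.3–3.4

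We need two definitions. First, a smooth function $h$ is *slow* if
$$\|h^{(j)}\|_\infty\le c\,(c/\log M)^j\qquad\text{for }0\le j\le M,$$
where $c$ depends only on the parameters of the theorem. Translates and convex combinations of slow functions are slow. So are differences and, by the Leibniz rule, products of a bounded number of them, with a larger $c$. Placing one derivative on each of $j$ convolution factors gives $\|\kappa^{(j)}\|_1\le(\|\zeta'\|_1/\log M)^j$ for $j\le M$. Hence $\kappa*\psi$ is slow whenever $\|\psi\|_\infty\le C$. In particular, $\chi_M$ is slow.

Second, a set $Z$ is *good* if $\operatorname{diam}Z\le R$ and $\operatorname{dist}(Z,\Lambda^{\rm pert})\le R$, and *bad* otherwise. For bad $Z$, the weight in $\|\Phi_V\|_{b,p;\Lambda^{\rm pert}}$ is at least $e^{bR^p}$. Therefore, for every $X$,
$$\sum_{Z\subset X}\|\Phi_V(Z)\|\le C|X|,\qquad\sum_{Z\subset X\text{ bad}}\|\Phi_V(Z)\|\le C|X|e^{-M}.\tag{4.1}$$
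For good $Z$,
$$\langle Z_R\rangle\le3R,\qquad|Z_R|\lesssim1,\qquad\operatorname{dist}(Z_R,\Lambda\setminus\Lambda^{\rm gap})\ge D-3R.\tag{4.2}$$

### 4.1 Slow time averages almost commute with the state

The next lemma is the only place where (LDG) is used.

**Lemma 4.1.** *Let $Z$ be good, $A\in\mathcal A_{Z_R}$ and $O\in\mathcal A_W$. Let $[s_0,s_1]\subset[-2T,2T]$, and let $\psi$ be slow, zero on $(-\infty,s_0]$ and constant on $[s_1,\infty)$. Then*
$$G=\int_{s_0}^{s_1}\psi(s)\,\tau_s(A)\,ds+\psi(s_1)\,\tau_{s_1}\mathcal I(A)$$
*satisfies*
$$|\omega([G,O])|\lesssim e^{-M}\langle W\rangle^{d+\ell}\|A\|\|O\|.$$

*Proof.* Since $\|G\|\lesssim\|A\|$, the claim is trivial when $M$ is bounded by a constant. We may thus assume that $M$ is large. In particular $M>3$, so $D\ge4R$.

Integrate by parts $M$ times using (2.1). All derivatives of $\psi$ vanish at $s_0$ and $s_1$. The only boundary term therefore arises in the first step, and it cancels the second term of $G$. We obtain
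$$G=\sum_{j=0}^{M-1}\int_{s_0}^{s_1}\psi^{(j)}(s)\,\tau_s\mathcal I^j\mathcal J(A)\,ds+\int_{s_0}^{s_1}\psi^{(M)}(s)\,\tau_s\mathcal I^M(A)\,ds.\tag{4.3}$$

We estimate this in the seminorm
$$\mathcal N(F)=\sup_{u\in\mathbb R}\,(1+|u|)^{-\ell/p}\,|\omega([\tau_u(F),O])|.$$
With $c_w=\int w(u)|u|(1+|u|)^{\ell/p}du$, the definition gives
$$\mathcal N(F)\le2\|F\|\|O\|,\qquad\mathcal N(\tau_sF)\le(1+|s|)^{\ell/p}\mathcal N(F),\qquad\mathcal N(\mathcal IF)\le c_w\,\mathcal N(F).$$
For large $M$ we have $c\,c_w/\log M\le e^{-1}$. Hence (4.3) yields
$$|\omega([G,O])|\le\mathcal N(G)\lesssim\mathcal N(\mathcal JA)\sum_{j\ge0}e^{-j}+e^{-M}\|A\|\|O\|.$$

It remains to bound $\mathcal N(\mathcal JA)$. By invariance, $\omega([\tau_u\mathcal JA,O])=\omega([\mathcal JA,\tau_{-u}O])$. By Lemma A.1(b), $\tau_{-u}O$ is within $C|W|e^{-M}\|O\|$ of an operator of norm $\|O\|$ supported in $W_r$, where $r=C_1(|u|+M)^{1/p}$. Apply (LDG) to that operator, using (4.2) and $D-3R\ge R$:
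$$|\omega([\tau_u\mathcal JA,O])|\le C\|A\|\|O\|\Big(|W|e^{-M}+(3R+\langle W\rangle+2r)^\ell e^{-bR^p}\Big).$$
Thus $\mathcal N(\mathcal JA)\lesssim e^{-M}\langle W\rangle^{d+\ell}\|A\|\|O\|$. ∎

### 4.2 The beginning of a slow protocol is forgotten

**Lemma 4.2.** *Let $K\in\mathbb N$ and $a\le-2T$. Let $h_0,h_1$ be slow functions that vanish on $(-\infty,a]$ and agree on $[a+2T,\infty)$. Then for all $\varepsilon\in[0,1]$, with constants that also depend on $K$,*
$$|E(h_1)-E(h_0)|\lesssim\|B\|\langle Y\rangle^{2d+\ell}|a|^\nu\big(e^{-M}+\varepsilon^K\big).$$

*Proof.* Put $\xi=h_1-h_0$ and $h=h_0+\theta\xi$ for $\theta\in[0,1]$. Let $\alpha$ be the evolution for the protocol $h$. By Duhamel's formula (A.1),
$$\frac{d}{d\theta}E(h)=i\varepsilon\int_a^{a+2T}\xi(s)\;\omega\Big(\alpha_{a,s}\big([V,\alpha_{s,0}(B)]\big)\Big)\,ds.\tag{4.4}$$
Let $W=Y_r$ with $r=C_1(2|a|)^{1/p}$. Since $\langle W\rangle\le C\langle Y\rangle|a|^{1/p}$, it suffices to show that (4.4) is $\lesssim\|B\|\langle W\rangle^{2d+\ell}(e^{-M}+\varepsilon^K)$ in absolute value, uniformly in $\theta$.

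*Step 1: Reduction to one local term.* As $|a|\ge M$, Lemma A.1(b) lets us replace $V$ by $V_W$ in (4.4). The argument of $\omega$ then equals $[\alpha_{a,s}(V_W),\alpha_{a,0}(B)]$. By the same lemma we may replace $\alpha_{a,0}(B)$ by $O=\alpha^W_{a,0}(B)\in\mathcal A_W$, which has norm $\|B\|$. By (4.1) we may then discard the bad terms of $V_W$. The total cost of these three changes is $\lesssim|W|^2e^{-M}\|B\|$.

The norms of the good terms sum to at most $C|W|$. So it remains to prove, for good $Z$ and $A=\Phi_V(Z)$, that
$$G=\int_0^{2T}\xi(a+s)\,\alpha_{a,a+s}(A)\,ds\quad\text{obeys}\quad|\omega([G,O])|\lesssim\langle W\rangle^{d+\ell}\|A\|\|B\|\big(e^{-M}+\varepsilon^K\big).\tag{4.5}$$

*Step 2: Dyson expansion in the window.* Let $X=Z_R$ and $0\le s\le2T$. The map $\tau_{-s}\alpha_{a,a+s}$ is itself an evolution of duration $2s\le4T$, generated first by $-H_0$ and then by $H_0+\varepsilon hV$. By Lemma A.1(a), its action on $A$ differs from that of $\tau^X_{-s}\alpha^X_{a,a+s}$ by $\lesssim e^{-M}\|A\|$.

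Since $\|V_X\|\lesssim1$, the Dyson expansion (A.2) of the restricted evolution gives
$$\tau_{-s}\alpha_{a,a+s}(A)=\sum_{j=0}^{K-1}(i\varepsilon)^j\int_{\Delta_j(s)}\prod_{k=1}^jh(a+s-u_k)\;A_u\,du\tag{4.6}$$
up to an error of norm $\lesssim(e^{-M}+\varepsilon^K)\|A\|$. Here $\Delta_j(s)=\{0\le u_1\le\dots\le u_j\le s\}$ and
$$A_u=[\tau^X_{-u_j}(V_X),\dots,[\tau^X_{-u_1}(V_X),A]\dots]\in\mathcal A_X,\qquad\|A_u\|\lesssim\|A\|.$$
Note that $A_u$ does not depend on $s$. Moreover, we may enlarge $\Delta_j(s)$ to $\Delta_j(2T)$, because $h$ vanishes on $(-\infty,a]$.

*Step 3: Averaging over the latest time.* Apply $\tau_s$ to (4.6), multiply by $\xi(a+s)$ and integrate over $s$. Up to an error of norm $\lesssim(e^{-M}+\varepsilon^K)\|A\|$,
$$G=\sum_{j=0}^{K-1}(i\varepsilon)^j\int_{\Delta_j(2T)}du\int_0^{2T}\psi_u(s)\,\tau_s(A_u)\,ds,\qquad\psi_u(s)=\xi(a+s)\prod_{k=1}^jh(a+s-u_k).$$
Each $\psi_u$ is a product of at most $K$ slow functions, so it is slow uniformly in $u$. It vanishes outside $(0,2T)$. Lemma 4.1 therefore applies to the inner integral, with no boundary term. Since $\Delta_j(2T)$ has volume $\lesssim1$, this proves (4.5). ∎

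### 4.3 Shortening the protocol: Proof of Proposition 3.3

*Step 1: Smoothing.* Only $N$ derivatives of $\phi$ are controlled, so we first replace it by a slow function. Let $Q\psi=\psi-\kappa*\psi$ and
$$h=\phi-Q^N\phi=\kappa*\sum_{j=0}^{N-1}Q^j\phi.$$
The last sum is bounded by $2^N$, so $h$ is slow. The operator $Q$ commutes with derivatives and satisfies $\|Q\psi\|_\infty\le T\|\psi'\|_\infty$. Hence
$$\|\phi-h\|_\infty\le T^N\|\phi^{(N)}\|_\infty\lesssim\eta^N.$$
Moreover, $Q^N\phi(s)=0$ whenever $\phi$ is constant on $[s,s+NT]$. Thus $h=\phi=1$ on $[0,\infty)$ and $h=\phi=0$ on $(-\infty,-S]$, where
$$S=(1+t)/\eta+NT\lesssim(1+t)/\eta.$$
By (A.1), (A.4) and $1+d/p\le\nu$,
$$|E(\phi)-E(h)|\lesssim\varepsilon\,\eta^N\|B\||Y|\,S^{1+d/p}\lesssim\mathcal B\,(1+t)^\nu\,\varepsilon\,\eta^{N-\nu}\le\mathcal B\,(1+t)^\nu\varepsilon^{n+2}.$$
The last inequality uses $N-\nu\ge m(n+1)$ and $\eta\le\varepsilon^{1/m}$.

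*Step 2: Removing one window at a time.* Define the slow protocols
$$h_k(s)=\chi_M(s+kT)\,h(s),\qquad k=0,\dots,\lceil S/T\rceil.$$
The last of them is $h$. Lemma 4.2 applies to each pair $(h_k,h_{k+1})$ with $a=-(k+2)T$. It also applies to the pair $(\chi_M,h_0)$ with $a=-2T$, since both functions equal $1$ on $[0,\infty)$.

The number of pairs and all the values $|a|$ are $\lesssim(1+t)/\eta$. Summing gives
$$|E(h)-E(\chi_M)|\lesssim\mathcal B\,\Big(\frac{1+t}{\eta}\Big)^{\nu+1}\big(e^{-M}+\varepsilon^K\big).$$
Take $K=n+2+\lceil m(\nu+1)\rceil$ and use $\eta\ge\varepsilon^m$. ∎

### 4.4 The response coefficients: Proof of Proposition 3.4

*Step 1: Expansion at fixed $M$.* Let $X=Y_R$. By (A.1) and Lemma A.1(a), replacing $V$ by $V_X$ changes $E(\chi_M)$ by $\lesssim\mathcal Be^{-M}$. Since $\|V_X\|\lesssim|Y|$, the Dyson expansion (A.2) gives, for all $\varepsilon\in[0,1]$,
$$\Big|E(\chi_M)-\omega(B)-\sum_{j=1}^{n+1}\varepsilon^j\sigma_j(M)\Big|\lesssim\mathcal B\big(\varepsilon^{n+2}+e^{-M}\big),\tag{4.7}$$
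where
$$\sigma_j(M)=i^j\int_{\Delta_j(T)}\prod_{k=1}^j\chi_M(-u_k)\;\omega\big([\tau_{-u_j}(V_X),\dots,[\tau_{-u_1}(V_X),B]\dots]\big)\,du.$$
These numbers do not involve $\varepsilon,n,m$ or $q$, and $|\sigma_j(M)|\lesssim\mathcal B$ for $j\le n+1$.

*Step 2: The coefficients stabilize.* Let $M<M_*$. Both $\chi_M$ and $\chi_{M+1}$ are slow at scale $M$. Both equal $1$ on $[0,\infty)$, and both vanish on $(-\infty,-2T]$ because $(M+1)\log(M+1)\le2T$. Lemma 4.2 with $a=-2T$ and $K=n+2$, combined with (4.7), shows that
$$\Big|\sum_{j=1}^{n+1}\varepsilon^j\big(\sigma_j(M+1)-\sigma_j(M)\big)\Big|\lesssim\mathcal B\,\varepsilon_0^{n+2}\qquad\text{for }0\le\varepsilon\le\varepsilon_0:=e^{-M/(n+2)}.$$
The coefficients of a polynomial of degree at most $n+1$ are bounded by a constant times its supremum on $[0,1]$. Applying this in the variable $\varepsilon/\varepsilon_0$ gives
$$|\sigma_j(M+1)-\sigma_j(M)|\lesssim\mathcal B\,\varepsilon_0^{n+2-j}\le\mathcal B\,e^{-M/(n+2)},\qquad j\le n+1.\tag{4.8}$$

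For $j\ge2$ we define $\sigma_{B,j}=\sigma_j(M_*)$. If $M_*=\infty$, this means the limit, which exists for every $j$ because $n$ is arbitrary. Summing (4.8) from $M$ to $M_*$, and from $3$ to $M$, gives respectively
$$|\sigma_j(M)-\sigma_{B,j}|\le C\mathcal Be^{-M^\beta}\quad(2\le j\le n),\qquad|\sigma_{n+1}(M)|\le C\mathcal B.\tag{4.9}$$

*Step 3: Kubo's formula.* Define $\sigma_{B,1}$ by (3.2). Then
$$\sigma_1(M)-\sigma_{B,1}=i\,\omega\Big(\Big[\int_{-T}^0\chi_M(s)\,\tau_s(V_X)\,ds+\mathcal I(V_X),\,B\Big]\Big)+i\,\omega\big([\mathcal I(V-V_X),B]\big).$$
In the first term, apply Lemma 4.1 with $\psi=\chi_M$ and $[s_0,s_1]=[-T,0]$ to each good term of $V_X$, and use (4.1) for the bad terms. The result is $\lesssim|X|\langle Y\rangle^{d+\ell}\|B\|e^{-M}\lesssim\mathcal Be^{-M}$.

The second term is bounded by
$$\int_{\mathbb R}w(u)\,|u|\sup_{|s|\le|u|}\|[V-V_X,\tau_s(B)]\|\,du\le C|Y|\|B\|\Big(e^{-M}+\int_{|u|>T}w(u)(1+|u|)^{1+d/p}\,du\Big).$$
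Here we used Lemma A.1(a) for $|u|\le T$, and (A.4) with $G=V-V_X$ for $|u|>T$. Since $T\ge M$ and $w$ obeys its decay bound with an exponent larger than $\beta$, the last integral is at most $Ce^{-M^\beta}$.

Thus the first estimate in (4.9) also holds for $j=1$. Inserting these estimates into (4.7) proves the proposition. ∎

## Appendix A. Standard estimates on the dynamics

### A.1 Duhamel's formula and the Dyson expansion

Let $\alpha$ and $\alpha'$ be generated by $H(s)$ and $H'(s)$. Differentiating $\alpha'_{a,s}\alpha_{s,t}(A)$ in $s$ gives
$$\alpha'_{a,t}(A)-\alpha_{a,t}(A)=i\int_a^t\alpha'_{a,s}\big([H'(s)-H(s),\alpha_{s,t}(A)]\big)\,ds.\tag{A.1}$$
Now let $\alpha$ be generated by $H_0+\varepsilon h(s)V$, for arbitrary self-adjoint matrices $H_0$ and $V$. Compare it with $\tau$, iterate (A.1) $K$ times, and measure the integration times backwards from $a+s$. For $s\ge0$ this gives
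$$\tau_{-s}\alpha_{a,a+s}(A)=\sum_{j=0}^{K-1}(i\varepsilon)^j\int_{\Delta_j(s)}\prod_{k=1}^jh(a+s-u_k)\,[\tau_{-u_j}(V),\dots,[\tau_{-u_1}(V),A]\dots]\,du+\mathcal R_K.\tag{A.2}$$
The term $j=0$ is $A$, and $\|\mathcal R_K\|\le(2\varepsilon s\|h\|_\infty\|V\|)^K\|A\|$.

### A.2 The Lieb–Robinson bound

We use the Lieb–Robinson bound [16] in the following form [18, Theorem 3.1]. Let $F$ be a positive non-increasing function with $\sum_yF(\operatorname{dist}(x,y))$ bounded in $x$. Suppose that for all $x,y,s$,
$$\sum_zF(\operatorname{dist}(x,z))F(\operatorname{dist}(z,y))\le C_FF(\operatorname{dist}(x,y)),\qquad\sum_{Z\ni x,y}\|\Phi_{H(s)}(Z)\|\le JF(\operatorname{dist}(x,y)).$$
Then for disjoint $X,Z$ and $A\in\mathcal A_X$, $O\in\mathcal A_Z$,
$$\|[O,\alpha_{s,t}(A)]\|\le2C_F^{-1}\|A\|\|O\|\big(e^{2C_FJ|t-s|}-1\big)\sum_{x\in X}\sum_{z\in Z}F(\operatorname{dist}(x,z)).$$
This is stated in [18] for interactions that are continuous in time. It extends to piecewise continuous ones by mollifying in time and using (A.1).

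**Lemma A.1.** *Let $H(s)$ be a piecewise continuous family of SLT operators and let $G$ be an SLT operator, all with interaction norm $\|\cdot\|_{b,p}\le C_0$. There are $C,C_1,v>0$, depending only on $C_0,b,p,d,C_{\rm vol}$, such that for $A\in\mathcal A_X$, $s\le t$ and $r\ge0$,*
$$\|[G-G_{X_r},\alpha_{s,t}(A)]\|+\|\alpha_{s,t}(A)-\alpha^{X_r}_{s,t}(A)\|\le C|X|\|A\|\,e^{v(t-s)-br^p/4},\tag{A.3}$$
$$\|[G,\alpha_{s,t}(A)]\|\le C|X|\|A\|\,(1+t-s)^{d/p}.\tag{A.4}$$
*In particular, the left side of (A.3) is at most $C|X|\|A\|e^{-M}$ in each of these cases:*

*(a) $t-s\le4T$ and $r=R$;*

*(b) $r\ge C_1(t-s+M)^{1/p}$.*

The lemma covers $\tau_u$ for both signs of $u$, by taking $H=\pm H_0$.

*Proof.* Take $F(r)=(1+r)^{-d-1}e^{-br^p/2}$. The volume bound and the subadditivity of $r\mapsto r^p$ show that the hypotheses above hold with constants $C_F$ and $J$ independent of $\Lambda$. Hence
$$\|[\Phi_G(Z),\alpha_{s,t}(A)]\|\le C\|A\|\|\Phi_G(Z)\|\,e^{v(t-s)}\sum_{x\in X}\sum_{z\in Z}e^{-b\operatorname{dist}(x,z)^p/2}.$$
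This also holds, trivially, if $Z$ meets $X$.

If $Z\not\subset X_r$, then $r^p\le\operatorname{dist}(x,z)^p+(\operatorname{diam}Z)^p$ for all $x\in X$ and $z\in Z$. Summing over such $Z$ bounds the first term in (A.3) by
$$C\|A\|\,e^{v(t-s)-br^p/4}\sum_{x\in X}\sum_{z\in\Lambda}e^{-b\operatorname{dist}(x,z)^p/4}\sum_{Z\ni z}\|\Phi_G(Z)\|\,e^{b(\operatorname{diam}Z)^p/4}.$$
The triple sum is at most $C|X|$. For the second term in (A.3), use (A.1) with $H'=H_{X_r}$, apply the bound just proved with $G=H(u)$, and integrate over $u\in[s,t]$.

For (A.4), choose $r^p=4v(t-s)/b$ in (A.3) and add $2\|G_{X_r}\|\|A\|\le2C_0|X_r|\|A\|$. Case (a) holds because $4vM\log M-\frac b4M\log^2M\le C-M$. Case (b) holds once $bC_1^p/4\ge\max\{v,1\}$. ∎

## References

1. J. E. Avron, R. Seiler, L. G. Yaffe, *Adiabatic theorems and applications to the quantum Hall effect*, Commun. Math. Phys. **110**, 33 (1987).
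2. S. Bachmann, W. De Roeck, M. Fraas, *The adiabatic theorem and linear response theory for extended quantum systems*, Commun. Math. Phys. **361**, 997 (2018).
3. S. Bachmann, M. Maier, A. Young, *Stretched-exponentially sharp local counterdiabatic driving*, arXiv:2612.35653 (2026).
4. S. Bachmann, S. Michalakis, B. Nachtergaele, R. Sims, *Automorphic equivalence within gapped phases of quantum lattice systems*, Commun. Math. Phys. **309**, 835 (2012).
5. R. Brunetti, K. Fredenhagen, *Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds*, Commun. Math. Phys. **208**, 623 (2000).
6. S. Campanato, *Proprietà di una famiglia di spazi funzionali*, Ann. Scuola Norm. Sup. Pisa **18**, 137 (1964).
7. H. Epstein, V. Glaser, *The role of locality in perturbation theory*, Ann. Inst. H. Poincaré A **19**, 211 (1973).
8. R. L. Greenblatt, M. Lange, G. Marcelli, M. Porta, *Adiabatic evolution of low-temperature many-body systems*, arXiv:2211.16836 (2022).
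9. M. B. Hastings, X.-G. Wen, *Quasiadiabatic continuation of quantum states: the stability of topological ground-state degeneracy and emergent gauge invariance*, Phys. Rev. B **72**, 045141 (2005).
10. J. Henheik, M. Lemm, T. Wessel, *Response theory at low temperature for weakly interacting quantum spin systems*, arXiv:2610.25249 (2026).
11. J. Henheik, S. Teufel, *Adiabatic theorem in the thermodynamic limit: systems with a gap in the bulk*, Forum Math. Sigma **10**, e4 (2022).
12. J. Henheik, T. Wessel, *Response theory for locally gapped systems*, arXiv:2410.10809 (2024).
13. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer (1983).
14. T. Kato, *On the adiabatic theorem of quantum mechanics*, J. Phys. Soc. Japan **5**, 435 (1950).
15. R. Kubo, *Statistical-mechanical theory of irreversible processes. I*, J. Phys. Soc. Japan **12**, 570 (1957).
16. E. H. Lieb, D. W. Robinson, *The finite group velocity of quantum spin systems*, Commun. Math. Phys. **28**, 251 (1972).
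17. D. Monaco, S. Teufel, *Adiabatic currents for interacting fermions on a lattice*, Rev. Math. Phys. **31**, 1950009 (2019).
18. B. Nachtergaele, R. Sims, A. Young, *Quasi-locality bounds for quantum lattice systems. I. Lieb–Robinson bounds, quasi-local maps, and spectral flow automorphisms*, J. Math. Phys. **60**, 061101 (2019).
19. S. Teufel, *Non-equilibrium almost-stationary states and linear response for gapped quantum systems*, Commun. Math. Phys. **373**, 621 (2020).
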